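\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\J}{\mathcal J}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\sK}{\mathsf K}
\newcommand{\sn}{\mathsf n}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\dd}{\mathrm d}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{A proof of the Witten effect in lattice insulators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a unit magnetic monopole in a time-reversal invariant insulator binds an electric charge equal, modulo integers, to one half of the $\Z_2$ index. No periodicity is needed. The value survives weak interactions and, almost surely, random magnetic impurities which leave the gap open; the latter was a question of Rosenberg and Franz. For crystals with vanishing Chern numbers we obtain Witten's formula at arbitrary axion angle.
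\end{abstract}

\maketitle

\section{Introduction}

The Witten effect is the appearance of a fractional electric charge $-\theta/2\pi$ on a unit magnetic monopole, in a medium whose electromagnetic action contains a $\theta$-term \cite{Witten}. Insulators are such media, and strong topological insulators have $\theta=\pi$ \cite{QHZ,ETMV}. The prediction rests on an effective action. Microscopically, the charge has been computed for Dirac operators \cite{Yam,Aoki}, explained by zero modes in models with a particle-hole symmetry \cite{JR,RF}, and observed numerically in crystalline and amorphous models \cite{RF,MAB}. We know of no proof for a general insulator. The difficulty is that the flux of a monopole cannot be switched on continuously, and that its field is not integrable. Rosenberg and Franz also left open whether the charge $1/2$ survives randomly oriented magnetic impurities \cite[Sec.~VI]{RF}; see \cite{CWBS} for a physical argument.

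The closest mathematical results concern other quantities. Changes of the magnetoelectric response of a disordered insulator are given by a second Chern form \cite{LP}, and they stay quantized when time reversal holds only on average \cite{SP}. The insertion of a non-abelian monopole produces a spectral flow equal to a strong invariant \cite{CSB}. In two dimensions, the $\Z_2$ invariant has been expressed through the almost-projection obtained by inserting half a flux into the Fermi projection \cite{LM}.

Here we prove the Witten effect by splitting the charge into an index and a term coming from the sphere at infinity. Time reversal makes the second term vanish, and the charge is then half of the $\Z_2$ index (Theorem~\ref{thm1}). This holds for periodic, disordered and amorphous systems alike. It remains true for almost every sample with magnetic impurities, as long as the gap is open (Theorem~\ref{thm2}). In a crystal without symmetry, the term at infinity is Witten's $-\theta/2\pi$ (Theorem~\ref{thm3}). Finally, the half-integer charge is not renormalized by weak interactions (Theorem~\ref{thm4}).

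Section~\ref{sec2} fixes the model and states the prediction. Section~\ref{sec3} derives the index formula from two assumptions, and Section~\ref{sec4} develops the calculus in which they are checked. The four theorems are stated and proved in Section~\ref{sec5}.

\section{The usual form of the Witten effect}\label{sec2}

Let $\Lambda\subset\R^3\setminus\{0\}$ be uniformly discrete. An operator $S$ on $\ell^2(\Lambda,\C^L)$ has matrix blocks $S_{xy}$. We write $\Tr$ for the operator trace, $\tr$ for the matrix trace, $\jb x=1+|x|$ and $\hat x=x/|x|$. For $s\ge0$, let $\J^s$ be the set of bounded operators with
\begin{equation*}
\|S_{xy}\|\le C_{N,\epsilon}\,\jb x^{\epsilon-s}\jb{x-y}^{-N}
\qquad\text{for all $N$ and all $\epsilon>0$},
\end{equation*}
and let $\J^s_0$ be the subset for which $\epsilon=0$ is allowed. Inside a formula, $\J^s$ stands for an unspecified element of this set.

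An \emph{insulator} is a self-adjoint $H\in\J^0$ with $0\notin\sigma(H)$. Its Fermi projection is $P=1_{(-\infty,0)}(H)$. The factor $\jb x^\epsilon$ makes room for strong disorder, in the spirit of \cite{EGS}. Indeed, in a mobility gap one has $\EE\|P_{xy}\|\le C_N\jb{x-y}^{-N}$ \cite{AG}. Then $\sum_{x,y}\jb x^{-4}\jb{x-y}^N\|P_{xy}\|$ is almost surely finite for all $N$, and interpolation with $\|P_{xy}\|\le1$ gives $P\in\J^0$. The flattened Hamiltonian $1-2P$ is thus an insulator in our sense.

We set $\hbar$, the speed of light and the charge of the particles equal to $1$. A monopole of strength $m\in\Z\setminus\{0\}$ has field and potential
\begin{equation*}
B(x)=\frac m2\,\frac{x}{|x|^3},\qquad A=\frac m2(1-\cos\vartheta)\,\dd\varphi .
\end{equation*}
Let $u_{xy}=\exp(i\int_y^xA)$, the integral being taken along the straight segment, and let $u_{xy}=1$ if that segment contains the origin. The polar axis is chosen to miss $\Lambda$ and all other segments. For a scalar kernel $c$ we put $(c\circ S)_{xy}=c_{xy}S_{xy}$. The Hamiltonian with the monopole is
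\begin{equation*}
H_m=u\circ(H+Z),\qquad Z=Z^*\in\J^2 ,
\end{equation*}
where $Z$ contains the Zeeman coupling and any modification of the model near the origin. We shall see that $H_m$ is bounded and has discrete spectrum in the gap of $H$. Let $E=1_{(-\infty,\mu)}(H_m)$, with $\mu$ in that gap. The induced density and the charge of the monopole are
\begin{equation*}
\rho(x)=\tr(E-P)_{xx},\qquad Q=\lim_{r\to\infty}\Tr\chi_r(E-P).
\end{equation*}
Here $\chi_r(x)=\chi(|x|/r)$, with $\chi$ smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The prediction is that the limit exists and that
\begin{equation}\label{witten}
Q\in-\frac{m\theta}{2\pi}+\Z .
\end{equation}
The integer depends on $\mu$ and on the core of the monopole.

Time reversal is an antiunitary $\Theta$ on $\C^L$ with $\Theta^2=\pm1$, acting at each site, and $S^\Theta=\Theta S\Theta^{-1}$. We call the system \emph{time-reversal invariant} if
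\begin{equation*}
H^\Theta=H,\qquad Z+Z^\Theta\in\J^4 .
\end{equation*}
The second condition holds for a Zeeman term plus any perturbation of finite support. For such systems one expects $\theta=\pi\nu$, where $\nu\in\{0,1\}$ is the strong $\Z_2$ index \cite{GSB,KK}. To define it, write $P$ also for $P\otimes1$ on $\ell^2(\Lambda,\C^L)\otimes\C^2$. For a map $n:S^2\to S^2$ let $D_n$ be multiplication by $n(\hat x)\cdot\sigma$, with $\sigma$ the Pauli matrices. Then
\begin{equation*}
\nu=\dim\ker\big(PD_{\rm id}P|_{\Ran P}\big)\bmod 2 .
\end{equation*}
This kernel is the space $\ker(P-D_{\rm id}PD_{\rm id}-1)$ used in \cite{KK}.

\section{Index approach}\label{sec3}

The link between $Q$ and $\nu$ is that the positive eigenspaces of $n\cdot\sigma$ form the line bundle of a monopole; compare \cite{CSB}. Let
\begin{equation*}
\xi_x=\big(\cos\tfrac\vartheta2,\ e^{-im\varphi}\sin\tfrac\vartheta2\big)\in\C^2,
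\qquad c_{xy}=\langle\xi_x,\xi_y\rangle ,
\end{equation*}
with the scalar product antilinear in its first argument. The projection onto $\xi_x$ is $\Pi_x=\frac12(1+n(\hat x)\cdot\sigma)$, where $n:(\vartheta,\varphi)\mapsto(\vartheta,-m\varphi)$ is a Lipschitz map of degree $-m$. The isometry $(U\psi)(x)=\psi(x)\otimes\xi_x$ satisfies $UU^*=\Pi$. We compare $E$ with
\begin{equation*}
T=U^*PU=c\circ P,\qquad 0\le T\le1 .
\end{equation*}
In this section we assume that (i) $P$ commutes modulo compact operators with all continuous functions of $\hat x$, and (ii) $Y=T-E$ is Hilbert--Schmidt. We put
\begin{equation*}
f(t)=3t^2-2t^3,\qquad g=f-1_{(1/2,1]},\qquad
\D_E(Y)=[[Y,E],E]=EY+YE-2EYE .
\end{equation*}
We use the following result of Avron, Seiler and Simon \cite{ASS}: if an odd power of the difference of two orthogonal projections is trace class, then its trace is an integer.

\begin{lemma}\label{lem1}
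The operators $G=f(T)-E-\D_E(Y)$ and $g(T)$ are trace class, and $\Tr G-\Tr g(T)\in\Z$.
\end{lemma}

\begin{proof}
The part of $f(E+Y)$ which is linear in $Y$ is $\D_E(Y)$. So every term of $G$ contains at least two factors $Y$. Moreover $T-T^2$ is Hilbert--Schmidt and $|g(t)|\le C(t-t^2)^2$ on $[0,1]$. This proves the first claim.

Let $E'=1_{(1/2,1]}(T)$. Then $\Delta=E'-E=\D_E(Y)+G-g(T)$ is Hilbert--Schmidt. The diagonal blocks of $\D_E(Y)$ with respect to $E$ vanish, while
\begin{equation*}
E\Delta E=-E\Delta^2E,\qquad E^\perp\Delta E^\perp=E^\perp\Delta^2E^\perp .
\end{equation*}
Hence $\Tr(G-g(T))=\Tr\Delta^2(1-2E)$. Now $1-2E=\Delta+(1-E-E')$, and the second summand anticommutes with $\Delta$, so it does not contribute. What remains is $\Tr\Delta^3\in\Z$.
\end{proof}

\begin{lemma}\label{lem2}
If $P^\Theta=P$, then $\Tr g(T)\in\frac12m\nu+\Z$.
\end{lemma}

\begin{proof}
The nonzero eigenvalues of $T=(PU)^*PU$, with multiplicities, are those of $P\Pi P=\frac12(P+PD_nP)$. Let $\Theta'$ be the tensor product of $\Theta$ with the antiunitary $v\mapsto\sigma_2\bar v$. It commutes with $P$ and anticommutes with $D_n$. The eigenvalues of $T$ in $(0,1)$ are therefore symmetric about $\frac12$. Since $g(0)=g(1)=0$, $g(\frac12)=\frac12$ and $g(1-t)=-g(t)$ for $t\neq\frac12$, we get
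\begin{equation*}
\Tr g(T)=\tfrac12\dim\ker\big(PD_nP|_{\Ran P}\big).
\end{equation*}

By (i), $PD_nP$ is a self-adjoint Fredholm operator on $\Ran P$ for every continuous $n$. Its nonzero eigenvalues come in opposite pairs, so the parity of its kernel dimension is constant along norm continuous deformations which keep these properties. By Hopf's theorem the parity depends only on the degree $d$ of $n$. Call it $\nu_d$; then $\nu_0=0$ and $\nu_1=\nu$.

It remains to show that $\nu_d$ is additive in $d$. Take maps $n_1,n_2$ of degrees $d_1,d_2$, equal to a constant $e$ outside disjoint closed discs. Then $n_{12}=n_1+n_2-e$ has degree $d_1+d_2$. Let $\phi$ be a continuous function on $S^2$, equal to $0$ on the first disc and to $\pi/2$ on the second. Conjugate $D_{n_1}\oplus D_{n_2}$ by the real rotation of angle $t\phi(\hat x)$ which mixes the two summands. For $t\in[0,1]$ this is a path of self-adjoint unitaries anticommuting with $\Theta'\oplus\Theta'$, and it ends at $D_{n_{12}}\oplus D_e$. Thus $\nu_{d_1}+\nu_{d_2}=\nu_{d_1+d_2}$ modulo $2$.
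\end{proof}

Since $G$ is trace class, its definition gives, as $r\to\infty$,
\begin{equation}\label{abstract}
\Tr\chi_r(E-P)=-\Tr G+\beta_r+o(1),\qquad
\beta_r=\Tr\chi_r\big(f(T)-P-\D_E(Y)\big).
\end{equation}
For a time-reversal invariant system the two lemmas show that $\Tr G\in\frac12m\nu+\Z$. The fraction comes from the eigenvalue $\frac12$ of $T$, which plays the role of a zero mode even when $H_m$ has none. We still have to verify (i) and (ii) and to compute $\beta_r$.

\section{The calculus of local operators}\label{sec4}

The inequality $\jb x\le\jb y\jb{x-y}$ shows that $\J^s$ is stable under adjoints and that $\J^s\J^t\subset\J^{s+t}$. For $s>0$ the kernel bound alone implies that the operator is compact. It is Hilbert--Schmidt for $s>\frac32$ and trace class for $s>3$. All statements of this section hold as well for the classes $\J_0^s$, with the same proofs. The constants depend only on those of the data and on the norms of the inverses involved.

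\begin{lemma}\label{lem3}
(a) If $S\in\J^0$ is invertible, then $S^{-1}\in\J^0$.

(b) If $S\in\J^s$, $S'\in\J^t$ and $s+t\ge3$, then $\Tr([S,\chi_r]S')\to0$.
\end{lemma}

\begin{proof}
(a) We use the Combes--Thomas argument \cite{CT} with a polynomial weight. Fix $y$, $N$ and $\epsilon<1$. Let $\kappa=\kappa_0\jb y^\epsilon$ with $\kappa_0\ge1$, and let $p(x)$ be $(1+|x-y|/\kappa)^N$, truncated at an arbitrarily large value. Then
\begin{equation*}
\|(pSp^{-1}-S)_{xx'}\|\le
\frac{C\jb{x'}^\epsilon}{\kappa+|x'-y|}\jb{x-x'}^{-4}
\le2C\kappa_0^{\epsilon-1}\jb{x-x'}^{-4}.
\end{equation*}
For large $\kappa_0$, independent of $y$, the Schur test and a Neumann series give $\|pS^{-1}p^{-1}\|\le2\|S^{-1}\|$. Hence $\|(S^{-1})_{xy}\|\le C\jb y^{N\epsilon}\jb{x-y}^{-N}$.

(b) Let $r\ge1$. If $\chi_r(x)\ne\chi_r(y)$, then $\jb x\le Cr\jb{x-y}$. Therefore
\begin{equation}\label{cut}
|\chi_r(x)-\chi_r(y)|\le Cr^{-1/2}\jb x^{-1/2}\jb{x-y}^{3/2},
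\end{equation}
and the trace is $O(r^{-1/2})$.
\end{proof}

By (a) and a contour integral, $P\in\J^0$. Its commutator with a Lipschitz function of $\hat x$ lies in $\J^1$, and (i) follows by approximation.

\begin{lemma}\label{lem4}
One has $c_{xy}=u_{xy}(1+a_{xy})$ with $|a_{xy}|\le C\jb x^{-2}\jb{x-y}^2$.
\end{lemma}

\begin{proof}
We may assume $|x-y|\le|x|/2$. Let $x(t)=y+t(x-y)$ and $v(t)=\exp(i\int_y^{x(t)}A)\,\xi_{x(t)}$. From $\langle\xi,\dd\xi\rangle=-iA$ we get $\langle v,\dot v\rangle=0$. Hence $\dot v=\dot\Pi v$ and $\|\dot v\|\le C|x-y|/|x|$. The claim follows from
\begin{equation*}
a_{xy}=\langle v(1),v(0)\rangle-1=\int_0^1\langle\dot v(t),v(0)-v(t)\rangle\,\dd t .\qedhere
\end{equation*}
\end{proof}

In particular $u\circ S-U^*SU\in\J^2$ for $S\in\J^0$. So $u\circ S$ is bounded, and $H_m\in\J^0$.

We now expand in the field, following the gauge invariant perturbation theory of \cite{Nen}. Let $\zeta_{xyz}=u_{xy}u_{yz}u_{zx}$ and $d=\jb{x-y}\jb{y-z}$. If $d\le|x|/2$, Stokes' theorem shows that the phase of $\zeta_{xyz}$ is minus the flux of $B$ through the triangle $xyz$; the Dirac string only adds a multiple of $2\pi$. Thus
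\begin{equation}\label{zeta}
|\zeta_{xyz}-1|\le Cd^2\jb x^{-2},\qquad
\zeta_{xyz}=1-\tfrac i2B(x)\cdot\big((y-x)\times(z-y)\big)+O(d^4\jb x^{-3}).
\end{equation}
Both estimates are trivial for $d>|x|/2$. Since $1-\re\zeta=\frac12|\zeta-1|^2$, we obtain for $S\in\J^s$ and $S'\in\J^t$
\begin{equation}\label{prod}
(u\circ S)(u\circ S')=u\circ\big(SS'+\{S,S'\}+\J^{s+t+4}\big),\qquad
\{S,S'\}_{xz}=i\sum_y\im\zeta_{xyz}\,S_{xy}S'_{yz}.
\end{equation}
The bracket lies in $\J^{s+t+2}$, and $\{S,S'\}^\Theta=-\{S^\Theta,S'^\Theta\}$.

\begin{lemma}\label{lem5}
The essential spectrum of $H_m$ is contained in $\sigma(H)$. For $z\notin\sigma(H)\cup\sigma(H_m)$ and $R=(H-z)^{-1}$,
\begin{equation}\label{res}
(H_m-z)^{-1}=u\circ\big(R-R\{H,R\}-RZR+\J^4\big).
\end{equation}
Consequently $E=u\circ(P+K)$ with $K\in\J^2$. If $Z+Z^\Theta\in\J^4$, and if $K'$ is defined like $K$ with $H^\Theta$ in place of $H$, then $K'+K^\Theta\in\J^4$.
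\end{lemma}

\begin{proof}
For $z\notin\sigma(H)$, Lemma~\ref{lem3}(a) and \eqref{prod} give
\begin{equation}\label{param}
(H_m-z)(u\circ R)=1+\Xi,\qquad \Xi=u\circ\big(\{H,R\}+ZR+\J^4\big)\in\J^2 .
\end{equation}
As $\Xi$ is compact, the first claim follows. If also $z\notin\sigma(H_m)$, then
\begin{equation*}
(H_m-z)^{-1}=(u\circ R)(1-\Xi)+(H_m-z)^{-1}\Xi^2 .
\end{equation*}
The last term is in $\J^4$ by Lemma~\ref{lem3}(a), which proves \eqref{res}. Integration around the spectrum below $\mu$ gives
\begin{equation}\label{K}
K=\frac1{2\pi i}\oint\big(R\{H,R\}+RZR\big)\,\dd z+\J^4 .
\end{equation}
Conjugation by $\Theta$ replaces $H$ by $H^\Theta$ and changes the sign of both terms, modulo $\J^4$.
\end{proof}

Lemmas~\ref{lem4} and \ref{lem5} give
\begin{equation}\label{Y}
Y=u\circ\tilde Y,\qquad \tilde Y=a\circ P-K\in\J^2 ,
\end{equation}
which proves (ii).

\section{Three dimensional insulators}\label{sec5}

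We treat in turn exact time-reversal symmetry, symmetry on average, crystals without symmetry, and interacting electrons. A time-reversal invariant system is called \emph{uniform} if $H\in\J_0^0$, $Z\in\J_0^2$ and $Z+Z^\Theta\in\J_0^4$.

\subsection{Time-reversal invariant systems}

\begin{theorem}\label{thm1}
For every time-reversal invariant insulator, $\rho(x)=O(\jb x^{-4+\epsilon})$ for all $\epsilon>0$, and
\begin{equation*}
Q=\sum_{x\in\Lambda}\rho(x)\in\frac{m\nu}2+\Z .
\end{equation*}
\end{theorem}

\begin{proof}
Since $K$ is self-adjoint, $\rho(x)=\tr K_{xx}=\frac12\tr(K+K^\Theta)_{xx}$, and Lemma~\ref{lem5} gives the decay. By \eqref{abstract} it remains to show that $\beta_r\to0$. We compute its two parts separately.

Let $b_{xy}=1-|c_{xy}|^2=\frac12(1-n(\hat x)\cdot n(\hat y))$ and $P_b=b\circ P$. The algebra of Pauli matrices gives
\begin{equation*}
2\re(c_{xy}c_{yz}c_{zx})=2\re\tr(\Pi_x\Pi_y\Pi_z)=2-b_{xy}-b_{yz}-b_{zx}.
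\end{equation*}
By time reversal, $\tr(P_{xy}P_{yz}P_{zx})$ is real. So only the real part of $c_{xy}c_{yz}c_{zx}$ contributes to the real number $\Tr\chi_rT^3$. Using $P^2=P$ we find
\begin{equation*}
\Tr\chi_rT^2=\Tr\chi_r(P-P_bP),\qquad
2\Tr\chi_rT^3=\Tr\chi_r(2P-P_bP-PP_bP-PP_b).
\end{equation*}
As $b$ is symmetric, $\Tr\chi_rP_bP=\Tr\chi_rPP_b$. Therefore
\begin{equation}\label{part1}
\Tr\chi_r(f(T)-P)=-\tfrac12\Tr\chi_r\D_P(P_b).
\end{equation}

For the other part, cyclicity gives $\Tr\chi_r\D_E(Y)=\Tr([E,\chi_r][Y,E])$. Here $[E,\chi_r]=u\circ[P+K,\chi_r]$, and $[Y,E]=u\circ([\tilde Y,P]+\J^4)$ by \eqref{prod} and \eqref{Y}. The phases cancel in the trace because $u_{xy}u_{yx}=1$. By Lemma~\ref{lem3}(b),
\begin{equation*}
\Tr\chi_r\D_E(Y)=\Tr\big([P,\chi_r][\tilde Y,P]\big)+o(1)=\Tr\chi_r\D_P(\tilde Y)+o(1).
\end{equation*}
The last trace is real, so it does not change when $\tilde Y$ is replaced by $\tilde Y^\Theta$. Since $b=-2\re a-|a|^2$, we have
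\begin{equation*}
\tfrac12(\tilde Y+\tilde Y^\Theta)=(\re a)\circ P-\tfrac12(K+K^\Theta)=-\tfrac12P_b+\J^4 .
\end{equation*}
Lemma~\ref{lem3}(b) removes the term in $\J^4$. Hence $\Tr\chi_r\D_E(Y)$ equals \eqref{part1} up to $o(1)$, and $\beta_r\to0$.
\end{proof}

\subsection{Magnetic impurities}

Consider a uniform time-reversal invariant insulator $H$ of index $\nu$. Let $\mathcal M$ be a bounded, $\Theta$-invariant set of Hermitian $L\times L$ matrices which contains $0$. For $\omega\in\mathcal M^\Lambda$ put $H^\omega=H+\bigoplus_y\omega_y$. We assume that the impurities leave the gap open: some interval $(-\gamma,\gamma)$ is free of spectrum for every $\omega$. This is automatic if $\sup_{\mathcal M}\|\cdot\|<\operatorname{dist}(0,\sigma(H))$. Let $\rho^\omega$ be the density induced by the monopole in $H^\omega$.

\begin{theorem}\label{thm2}
Let the $\omega_y$ be independent, and let $\omega_y^\Theta$ have the same law as $\omega_y$. Then, almost surely, the following limit exists and
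\begin{equation*}
\lim_{r\to\infty}\sum_{|x|\le r}\rho^\omega(x)\in\frac{m\nu}2+\Z .
\end{equation*}
\end{theorem}

The hypothesis on the law covers classical spins with independent random orientations. The charge is thus exactly quantized in almost every sample, although the samples have no symmetry.

\begin{proof}
Moving $\mu$ in the gap, or changing finitely many $\omega_y$, changes the Fermi projections by trace class operators, whose traces are integers. This affects neither the existence of the limit nor its class modulo $\Z$. We therefore fix $\mu\in(-\gamma,\gamma)\setminus\sigma(H_m)$ and set $\omega_y=0$ for $|y|\le j$.

For large $j$, the distance from $\mu$ to $\sigma(H_m^\omega)$ is bounded below, uniformly in $j$ and $\omega$. Otherwise there would be configurations $\omega^j$ vanishing for $|y|\le j$, and unit vectors $\psi_j$, with $(H_m^{\omega^j}-\mu)\psi_j\to0$. The adjoint of \eqref{param} gives $\psi_j+\Xi_j^*\psi_j\to0$, with $\Xi_j$ bounded in $\J_0^2$. A subsequence of $\psi_j$ would then converge to an eigenvector of $H_m$ with eigenvalue $\mu$, a contradiction.

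So Lemma~\ref{lem5} holds uniformly in $j$ and $\omega$. Its last statement gives
\begin{equation}\label{mean}
\EE\rho^\omega(x)=\tfrac12\EE\big(\rho^\omega(x)+\rho^{\omega^\Theta}(x)\big)=O(\jb x^{-4}).
\end{equation}
Next, apply the resolvent identity for two configurations $\omega,\omega'$, with and without the monopole, and insert \eqref{res}. In the diagonal block at $x$ the phases $u_{xy}u_{yx}$ cancel. The leading term is the one without the monopole, and the others carry a factor from $\J_0^2$. After the contour integration,
\begin{equation}\label{infl}
|\rho^\omega(x)-\rho^{\omega'}(x)|\le C\jb x^{-2}\sum_{y:\ \omega_y\ne\omega'_y}\jb{x-y}^{-6}.
\end{equation}

For a finite set $I\subset\Lambda$ let $S_I=\sum_{x\in I}(\rho^\omega(x)-\EE\rho^\omega(x))$. A change of $\omega_y$ changes $S_I$ by at most $\eta_y=C\sum_{x\in I}\jb x^{-2}\jb{x-y}^{-6}$. The bounded differences inequality \cite{McD} states that
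\begin{equation*}
\PP(|S_I|>t)\le2e^{-2t^2/v},\qquad v=\sum_{|y|>j}\eta_y^2 .
\end{equation*}
We have two bounds on $v$. The Schur test gives $v\le C\sum_{x\in I}\jb x^{-4}$, and $\eta_y\le C\jb y^{-2}$ gives $v\le C/j$.

There are $O(2^{3k})$ distinct sets $I=\{x\in\Lambda:2^k<|x|\le r\}$ with $r\le2^{k+1}$, and $v\le C2^{-k}$ for each of them. By the Borel--Cantelli lemma, almost surely all of them satisfy $|S_I|\le2^{-k/4}$ once $k$ is large. Together with \eqref{mean}, this shows that the limit in the theorem exists almost surely. Call it $Q_j$.

The second bound on $v$ shows that $Q_j-\sum_x\EE\rho^\omega(x)\to0$ in probability as $j\to\infty$. By \eqref{infl}, $\EE\rho^\omega(x)\to\rho(x)$ for each $x$, and \eqref{mean} allows us to sum over $x$. Hence $Q_j$ converges in probability to the charge of the system without impurities. But the class of $Q_j$ modulo $\Z$ does not depend on $j$, so Theorem~\ref{thm1} concludes the proof.
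\end{proof}

\subsection{Crystals with arbitrary axion angle}

Let $\Lambda$ be a translate of $\Z^3$. We identify a translation invariant $S\in\J^0$ with its smooth symbol $S(k)=\sum_ve^{-ik\cdot v}S_{x+v,x}$. Let $H$ be translation invariant, and let $Z=B_lM_l+\J^3$ with translation invariant self-adjoint $M_l\in\J^0$. Here $B_l$ acts by multiplication and repeated indices are summed. No symmetry is assumed.

We suppose that the three Chern numbers of $P$ vanish. Then there is a smooth periodic matrix $w(k)$ with $w^*w=1$ and $ww^*=P$ \cite{Pan}. Put $\A_a=iw^*\partial_aw$. Let $|p\rangle$ and $|q\rangle$ run over the occupied and the empty eigenvectors of $H(k)$, with energies $e_p$ and $e_q$, and define
\begin{align*}
\theta_{\rm CS}&=-\frac1{4\pi}\int\epsilon_{abc}\tr\big(\A_a\partial_b\A_c-\tfrac{2i}3\A_a\A_b\A_c\big)\,\dd^3k,\\
\theta_{\rm G}&=\frac1{6\pi}\int\re\sum_{p,q}
\frac{\langle p|\nabla P|q\rangle\cdot\langle q|\nabla H\times\nabla P-\nabla P\times\nabla H-2iM|p\rangle}{e_p-e_q}\,\dd^3k .
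\end{align*}
These are the Chern--Simons part and the cross-gap part of the isotropic magnetoelectric response, as found in \cite{ETMV,MSCV}.

\begin{theorem}\label{thm3}
Under these assumptions the limit $Q$ exists, and \eqref{witten} holds with $\theta=\theta_{\rm CS}+\theta_{\rm G}$.
\end{theorem}

\begin{proof}
The calculus of Section~\ref{sec4} applies also to rectangular blocks. Translation invariant operators commute with $B_l$ modulo $\J^3$, and for them \eqref{zeta} gives
\begin{equation*}
\{S,S'\}=B_l\{S,S'\}_l+\J^3,\qquad \{S,S'\}_l=\tfrac i2\epsilon_{lab}\,\partial_aS\,\partial_bS' .
\end{equation*}
Hence the operators $u\circ(S+B_lS_l+\J^3)$, with translation invariant $S$ and $S_l$, are stable under products and adjoints. The coefficients $S,S_l$ are unique. By \eqref{K}, $E=u\circ(P+B_lP_l+\J^3)$ is of this form.

Let $W=E(u\circ w)$ and
\begin{equation*}
\Omega=\tfrac12W(3-W^*W)=u\circ(w+B_lw_l+\J^3).
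\end{equation*}
We have $W^*W=1+\J^2$ and $WW^*=E+\J^2$. The identity $1-\frac14t(3-t)^2=\frac14(1-t)^2(4-t)$ then shows that $1-\Omega^*\Omega$ and $E-\Omega\Omega^*$ lie in $\J^4$, and so are trace class. Thus $\Omega$ is a Fredholm operator into $\Ran E$, and its index is the difference of these two traces \cite[Prop.~19.1.14]{Hor}. Since $\tr P_{xx}$ is the number of columns of $w$, we obtain
\begin{equation}\label{fed}
\Tr\chi_r(E-P)=-\operatorname{index}\Omega+\sum_{x,y}\big(\chi_r(x)-\chi_r(y)\big)\tr\big((\Omega_{xy})^*\Omega_{xy}\big)+o(1).
\end{equation}

Insert the expansion of $\Omega$ in the double sum. The term without $B$ vanishes by translation invariance. The terms of order $\jb x^{-3+\epsilon}$ tend to zero by \eqref{cut}. In the term linear in $B$ we may replace $\chi_r(x)-\chi_r(y)$ by $(x-y)\cdot\nabla\chi_r(x)$, with an error $O(1/r)$. This term becomes $\sum_x\partial_j\chi_r(x)\,\alpha_{jl}B_l(x)$, where
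\begin{equation*}
\alpha_{jl}=2\re\int\tr\big(w_l^*\,i\partial_jw\big)\frac{\dd^3k}{(2\pi)^3}.
\end{equation*}
It is a Riemann sum, and because $\chi_r$ is radial it converges to
\begin{equation}\label{flux}
\int_{\R^3}\partial_j\chi_1\,\alpha_{jl}B_l\,\dd^3x=-\frac{2\pi m}3\,\alpha_{ll}.
\end{equation}

To compute $\alpha_{ll}$, compare the coefficients of $B_l$ in $\Omega^*\Omega=1+\J^4$, in $E\Omega=\Omega$ and in $[H_m,E]=0$. With $P^\perp\partial_aP=P^\perp\partial_aw\,w^*$, this gives
\begin{align*}
w^*w_l+w_l^*w&=-\{w^*,w\}_l=-\tfrac12\epsilon_{lab}\partial_a\A_b,\\
P^\perp w_l&=P^\perp\{P,w\}_l+P^\perp P_lw=\tfrac12\epsilon_{lab}P^\perp\partial_aw\,\A_b+P^\perp P_lw,\\
(e_p-e_q)\langle q|P_l|p\rangle&=\langle q|\{H,P\}_l-\{P,H\}_l+M_l|p\rangle .
\end{align*}
Accordingly, $2\re\tr(w_l^*\,i\partial_lw)$ is a sum of three terms. The component $Pw_l$ contributes
\begin{equation*}
\tr\big((w^*w_l+w_l^*w)\A_l\big)=-\tfrac12\epsilon_{abc}\tr(\A_a\partial_b\A_c).
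\end{equation*}
Since $i\epsilon_{lab}\,\partial_aw^*P^\perp\partial_lw=\epsilon_{lab}(\partial_a\A_l-i\A_a\A_l)$, the first part of $P^\perp w_l$ contributes
\begin{equation*}
-\epsilon_{abc}\tr(\A_a\partial_b\A_c-i\A_a\A_b\A_c).
\end{equation*}
The second part contributes $\re\sum_{p,q}\langle p|\partial_lP|q\rangle\langle q|(-2i)P_l|p\rangle$. The first two terms together integrate to $6\pi\theta_{\rm CS}$, and the third to $6\pi\theta_{\rm G}$. Thus $\alpha_{ll}=3\theta/4\pi^2$, and \eqref{fed} and \eqref{flux} give
\begin{equation*}
Q=-\operatorname{index}\Omega-\frac{m\theta}{2\pi}.\qedhere
\end{equation*}
\end{proof}

The angle in Witten's formula thus includes the cross-gap term. That term vanishes for $H=1-2P$ and $Z=0$. For a time-reversal invariant $P$, whose Chern numbers vanish automatically, Theorems~\ref{thm1} and \ref{thm3} then recover the relation $\theta_{\rm CS}=\pi\nu$ modulo $2\pi$.

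\subsection{Weak interactions}

We return to a uniform time-reversal invariant insulator on a general $\Lambda$. We assume $0\notin\sigma(H_m)$ and take $\mu=0$. Let $\sn_x$ be the number of fermions at $x$. For each $y\in\Lambda$ let $V_y$ be a self-adjoint, normal ordered, quartic polynomial in the fermion operators within a fixed distance of $y$, with uniformly bounded coefficients. We require that $V_y$ be time-reversal invariant and commute with every $\sn_x$. It is then gauge invariant and needs no coupling to $A$. Hubbard, density-density and spin exchange interactions are of this type.

For $h=H$ or $h=H_m$, let $\Phi$ be the vector of the filled Fermi sea in its Fock representation, and let $\sK_0\ge0$ be the free Hamiltonian. With $\sK=\sK_0+\lambda\sum_{|y|\le\ell}V_y$, define for local observables $O$
\begin{equation}\label{state}
\langle O\rangle_{h,\lambda}=\lim_{\ell\to\infty}\lim_{\tau\to\infty}
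\frac{\langle\Phi,e^{-\tau\sK}Oe^{-\tau\sK}\Phi\rangle}{\langle\Phi,e^{-2\tau\sK}\Phi\rangle}.
\end{equation}

\begin{theorem}\label{thm4}
There is $\lambda_0>0$ such that, for real $|\lambda|<\lambda_0$, the limits \eqref{state} exist and define ground states. The density $\rho_\lambda(x)=\langle\sn_x\rangle_{H_m,\lambda}-\langle\sn_x\rangle_{H,\lambda}$ is $O(\jb x^{-4})$, and
\begin{equation*}
\sum_x\rho_\lambda(x)=\sum_x\rho(x)\in\frac{m\nu}2+\Z .
\end{equation*}
\end{theorem}

As for the Hall conductivity \cite{GMP}, we combine a convergent expansion with charge conservation. By the linked cluster theorem, the coefficient of $\lambda^k$ in the quotient in \eqref{state} is
\begin{equation*}
F_k(O;\Gamma)=\frac{(-1)^k}{k!}\sum_{|y_i|\le\ell}\int_{[-\tau,\tau]^k}
\mathcal E^T_\Gamma\big(O(0);V_{y_1}(t_1);\dots;V_{y_k}(t_k)\big)\,\dd^kt .
\end{equation*}
Here $\mathcal E^T_\Gamma$ is the sum of the connected Wick contractions with propagator $\Gamma(t)=e^{-th}(1_{t>0}1_{h>0}-1_{t\le0}1_{h<0})$. We need two known facts about it.

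\emph{Tree formula} \cite{GM}. For $k+1$ even monomials, $\mathcal E_\Gamma^T$ is a signed sum over the sets of $k$ contractions which join the monomials into a tree. Each term is the product of these $k$ entries of $\Gamma$ with an average of determinants $\det(\langle e_a,e_b\rangle\Gamma_{ab})$. The indices $a,b$ run over the uncontracted fields, and the $e_a$ are unit vectors. The signs and the probability measure defining the average do not depend on $\Gamma$.

\emph{Determinant bound} \cite{PS}. Suppose $\Gamma=1_{t>0}\Gamma_+-1_{t\le0}\Gamma_-$, where $\Gamma_\pm$ are positive semidefinite kernels in time, site and orbital, with diagonal entries at most $1$. Then every $p\times p$ determinant of the above form is bounded by $4^p$.

Our propagators satisfy this hypothesis with $\Gamma_\pm(t)=e^{-|t||h|}1_{\pm h>0}$. The hypothesis is stable under gauge transformations, under $\Theta$, and under convex combinations.

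\begin{proof}[Proof of Theorem~\ref{thm4}]
\emph{Convergence.} Lemma~\ref{lem3}(a) and contour integration give $\|\Gamma_{yz}(t)\|\le C_Ne^{-\gamma|t|}\jb{y-z}^{-N}$ for some $\gamma>0$. There are at most $C_OC^kk!$ trees. Summing over positions and times along the tree gives $|F_k|\le C_OC^k$, with $C$ independent of $O$, $\tau$ and $\ell$. The numerator and the denominator in \eqref{state} are entire in $\lambda$, and the denominator is positive for real $\lambda$. So the quotient equals its series for real $|\lambda|<1/C$, and the limits exist by dominated convergence.

Let $e$ be the bottom of the spectral measure of $\sK$ in $\Phi$. For a monomial $O$, the same bound with $O^*(t)O(0)$ as a single vertex gives
\begin{equation*}
\langle O\Phi,e^{-t\sK}O\Phi\rangle\le C_O\langle\Phi,e^{-t\sK}\Phi\rangle\le C_Oe^{-te}.
\end{equation*}
The vectors $O\Phi$ span a dense subspace, so $\sK\ge e$. The normalized vectors $\Psi_\tau\propto e^{-\tau\sK}\Phi$ satisfy $(\sK-e)\Psi_\tau\to0$. Hence the ground state inequality $\langle O^*[\sK,O]\rangle\ge0$ holds for all local $O$ in the limit $\tau\to\infty$, and it persists as $\ell\to\infty$.

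\emph{Decay.} Write $\Gamma$ and $\Gamma_m$ for the propagators of $H$ and $H_m$. We claim that, uniformly in $\tau$ and $\ell$,
\begin{equation}\label{Fk}
|F_k(\sn_x;\Gamma_m)-F_k(\sn_x;\Gamma)|\le C^k\jb x^{-4}\qquad(k\ge1).
\end{equation}
Integrating \eqref{res} against $e^{-tz}$ gives $\Gamma_m=u\circ(\Gamma+\Gamma')$. As in Lemma~\ref{lem5}, $e^{\gamma|t|}\Gamma'$ is bounded in $\J_0^2$ and $e^{\gamma|t|}(\Gamma'+\Gamma'^\Theta)$ is bounded in $\J_0^4$.

Fix $x$ and write $F=F_k(\sn_x;\cdot)$. The vertices are gauge invariant, so we may replace $(\Gamma_m)_{yz}$ by
\begin{equation*}
u_{xy}(\Gamma_m)_{yz}u_{zx}=\zeta_{xyz}(\Gamma+\Gamma')_{yz}=:(\Gamma+\delta)_{yz}.
\end{equation*}
With $\varepsilon_y=\jb{y-x}^2\jb x^{-2}$, the first estimate in \eqref{zeta} gives
\begin{equation*}
\|\delta_{yz}(t)\|\le C_N\varepsilon_y\,e^{-\gamma|t|}\jb{y-z}^{-N},\qquad
\|(\delta+\delta^\Theta)_{yz}(t)\|\le C_N\varepsilon_y^2\,e^{-\gamma|t|}\jb{y-z}^{-N}.
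\end{equation*}
The vertices and $\Gamma$ are time-reversal invariant, so $F(\Gamma+\delta^\Theta)$ is the complex conjugate of $F(\Gamma+\delta)=F(\Gamma_m)$, which is real. Taylor's formula therefore yields
\begin{equation*}
2F(\Gamma_m)-2F(\Gamma)=F'(\Gamma)[\delta+\delta^\Theta]
+\sum_{\eta=\delta,\,\delta^\Theta}\int_0^1(1-s)\,F''(\Gamma+s\eta)[\eta,\eta]\,\dd s .
\end{equation*}
The kernels $\Gamma+s\eta$ are convex combinations of admissible ones, so they obey both the decay estimate and the determinant bound. In the tree formula each derivative replaces either a tree line or an entry of the determinant, and in the second case it leaves a minor. There are at most $k+(k+1)^2$ choices per derivative. Every site $y$ of the tree satisfies $\jb{y-x}\le C^k\prod\jb{y'-z'}$, where the product runs over the tree lines $y'z'$. The powers of $\jb{y-x}$ are thus absorbed by the decay of these lines. Each term retains a factor $\jb x^{-4}$, which proves \eqref{Fk}.

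\emph{Charge conservation.} For finite $\tau$ and $\ell$, for $k\ge1$, and for either propagator,
\begin{equation}\label{ward}
\sum_xF_k(\sn_x;\Gamma)=0 .
\end{equation}
Indeed, the contributing graphs are the connected graphs on $V_{y_1},\dots,V_{y_k}$ with $\sn_x$ inserted into one line. After the sum over $x$, which converges absolutely, that line carries
\begin{equation*}
\Gamma(t)\Gamma(-t')=(1_{t>0}-1_{t'>0})\,\Gamma(t-t')\qquad(t,t'\neq0)
\end{equation*}
instead of $\Gamma(t-t')$, up to a common sign. The factors $1_{t>0}-1_{t'>0}$ add up to zero over the lines of a graph, because each vertex has as many incoming as outgoing lines.

Decrease $\lambda_0$ so that \eqref{Fk} is summable against $|\lambda|^k$. Then \eqref{Fk} gives the decay of $\rho_\lambda-\rho$, and $\rho(x)=O(\jb x^{-4})$ by Lemma~\ref{lem5} in the classes $\J_0^s$. By dominated convergence, \eqref{ward} gives $\sum_x(\rho_\lambda-\rho)(x)=0$ in the limit. Theorem~\ref{thm1} completes the proof.
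\end{proof}

\section{Conclusion}

The charge of a monopole in an insulator is an index plus a flux through the sphere at infinity. In a crystal this flux is $-m\theta/2\pi$, with $\theta$ the full isotropic magnetoelectric angle. Under time reversal, the fractional charge is $m\nu/2$ for any arrangement of the atoms. It is stable under weak interactions and under random magnetic impurities.

Two cases are not covered. In a mobility gap our result concerns the monopole coupled to the flattened Hamiltonian; coupling it to the original one may move infinitely many localized levels across the Fermi energy. Strong interactions are beyond the expansion used here.

\begin{thebibliography}{99}

\bibitem{Witten} E. Witten, Phys. Lett. B \textbf{86}, 283 (1979).

\bibitem{QHZ} X.-L. Qi, T. L. Hughes and S.-C. Zhang, Phys. Rev. B \textbf{78}, 195424 (2008).

\bibitem{ETMV} A. M. Essin, A. M. Turner, J. E. Moore and D. Vanderbilt, Phys. Rev. B \textbf{81}, 205104 (2010).

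\bibitem{Yam} H. Yamagishi, Phys. Rev. D \textbf{27}, 2383 (1983).

\bibitem{Aoki} S. Aoki, H. Fukaya, N. Kan, M. Koshino and Y. Matsuki, \emph{Why magnetic monopole becomes dyon in topological insulators}, arXiv:2304.13954.

\bibitem{JR} R. Jackiw and C. Rebbi, Phys. Rev. D \textbf{13}, 3398 (1976).

\bibitem{RF} G. Rosenberg and M. Franz, Phys. Rev. B \textbf{82}, 035105 (2010), arXiv:1001.3179.

\bibitem{MAB} P. Mukati, A. Agarwala and S. Bhattacharjee, \emph{Topological and conventional phases of a three dimensional electron glass}, arXiv:1907.10098.

\bibitem{CWBS} X. Chen, F.-J. Wang, Z. Bi and Z.-D. Song, \emph{Intrinsic (axion) statistical topological insulator}, arXiv:2501.00572.

\bibitem{LP} B. Leung and E. Prodan, J. Phys. A \textbf{46}, 085205 (2013).

\bibitem{SP} J. Song and E. Prodan, \emph{Quantization of topological invariants under symmetry-breaking disorder}, arXiv:1507.02605.

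\bibitem{CSB} A. L. Carey and H. Schulz-Baldes, Commun. Math. Phys. \textbf{370}, 895 (2019).

\bibitem{LM} Z. Li and R. S. K. Mong, \emph{Local formula for the $\Z_2$ invariant of topological insulators}, arXiv:1905.12649.

\bibitem{EGS} A. Elgart, G. M. Graf and J. H. Schenker, Commun. Math. Phys. \textbf{259}, 185 (2005).

\bibitem{AG} M. Aizenman and G. M. Graf, J. Phys. A \textbf{31}, 6783 (1998).

\bibitem{GSB} J. Gro{\ss}mann and H. Schulz-Baldes, Commun. Math. Phys. \textbf{343}, 477 (2016).

\bibitem{KK} H. Katsura and T. Koma, J. Math. Phys. \textbf{59}, 031903 (2018).

\bibitem{ASS} J. Avron, R. Seiler and B. Simon, J. Funct. Anal. \textbf{120}, 220 (1994).

\bibitem{CT} J. M. Combes and L. Thomas, Commun. Math. Phys. \textbf{34}, 251 (1973).

\bibitem{Nen} G. Nenciu, J. Math. Phys. \textbf{43}, 1273 (2002).

\bibitem{McD} C. McDiarmid, in \emph{Surveys in Combinatorics 1989}, London Math. Soc. Lecture Note Ser. \textbf{141}, p.~148.

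\bibitem{Pan} G. Panati, Ann. Henri Poincar\'e \textbf{8}, 995 (2007).

\bibitem{MSCV} A. Malashevich, I. Souza, S. Coh and D. Vanderbilt, New J. Phys. \textbf{12}, 053032 (2010).

\bibitem{Hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III} (Springer, 1985).

\bibitem{GMP} A. Giuliani, V. Mastropietro and M. Porta, Commun. Math. Phys. \textbf{349}, 1107 (2017).

\bibitem{GM} G. Gentile and V. Mastropietro, Phys. Rep. \textbf{352}, 273 (2001).

\bibitem{PS} W. de Siqueira Pedra and M. Salmhofer, Commun. Math. Phys. \textbf{282}, 797 (2008).

\end{thebibliography}

\end{document}
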